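\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{{\rm inv}}
\newcommand{\val}{{\rm val}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{On inverting triples in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To {\em invert} a set of vertices in a tournament is to reverse every edge inside it. Let $\inv_k(n)$ be the least $t$ such that every $n$-vertex tournament can be made transitive by inverting at most $t$ sets of size at most $k$. Yuster conjectured that $\inv_3(n)=(1+o(1))n^2/12$ and that the asymptotically extremal tournaments are exactly the quasi-random ones. We prove both assertions, and we determine the order of the second term:
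$$\inv_3(n)=\tfrac13\inv_2(n)+O(n^{7/5})=\tfrac{1}{12}n^2-\Theta(n^{3/2}).$$
For every fixed $k\ge 4$ and large $n$ we prove that $0.509/k^2<\inv_k(n)/n^2<1/(4\lfloor k^2/3\rfloor)$. We also show that random tournaments are not extremal for any $k\ge 49$.
\end{abstract}

\section{Introduction}

The {\em inversion} of a vertex set $X$ in a tournament $T$ reverses the edges of $T[X]$ and no others. Let $\inv_k(T)$ be the least number of inversions of sets of size at most $k$ that make $T$ transitive, and let $\inv_k(n)$ be its maximum over all $n$-vertex tournaments. Inversions were introduced by Belkhechine et al.\ \cite{BBBP}. When the size of the sets is unrestricted, the maximum is $(1+o(1))n$, as shown by Alon et al.\ \cite{APSSW} and by Aubian et al.\ \cite{Aub}.

At the other end, $\inv_2(T)$ is the minimum size of a feedback edge set. By results of Spencer \cite{Sp71,Sp80} and de la Vega \cite{dlV},
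\begin{equation}\label{e:spencer}
\inv_2(n)=n^2/4-\Theta(n^{3/2}).
\end{equation}
We measure the distance of an $n$-vertex tournament from this threshold by
$$\gamma(T)=1-4\,\inv_2(T)/n^2 .$$
Chung and Graham \cite{CG} proved that a sequence of tournaments is quasi-random if and only if $\gamma(T)\to 0$.

The study of fixed $k\ge3$ was begun by Yuster \cite{Yus}. One inversion changes at most $\binom k2$ edges, so $\inv_k(T)\ge \inv_2(T)/\binom k2$. This gives $\inv_k(n)\ge(1-o(1))n^2/(2k(k-1))$, which is the value for a random tournament. Yuster proposed that for $k=3$ nothing is worse.

\begin{conjecture}[\cite{Yus}]\label{conj}
$\inv_3(n)=(1+o(1))n^2/12$. Furthermore, the sequences of tournaments with $\inv_3(T)=(1+o(1))n^2/12$ are exactly the quasi-random ones.
\end{conjecture}

With the help of a computer he proved $\inv_3(n)\le(\frac{257}{2592}+o(1))n^2$, where $\frac{257}{2592}\approx0.0992$. This is also the bound recorded in the later papers \cite{BHHRRS,HRS}. Our first result proves the conjectured value with a sharp error term.

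\begin{theorem}\label{t:main}
$\inv_3(n)=\frac13\inv_2(n)+O(n^{7/5})$. In particular, $\inv_3(n)=n^2/12-\Theta(n^{3/2})$.
\end{theorem}

Our second result determines, for each individual tournament, its distance from $n^2/12$ up to a constant factor. Together with the theorem of Chung and Graham it proves the second half of Conjecture \ref{conj}.

\begin{theorem}\label{t:stab}
There is an absolute constant $c_0>0$ such that for all sufficiently large $n$, every $n$-vertex tournament $T$ satisfies
$$c_0\,\gamma(T)\ \le\ \frac1{12}-\frac{\inv_3(T)}{n^2}\ \le\ \frac{\gamma(T)}{12}.$$
\end{theorem}

We turn to larger $k$. Let $t_r(k)$ be the number of edges of the $r$-partite Tur\'an graph on $k$ vertices, so that $t_2(k)=\lfloor k^2/4\rfloor$ and $t_3(k)=\lfloor k^2/3\rfloor$. Yuster \cite{Yus} proved that $\inv_k(n)/n^2$ is asymptotically strictly below $1/(4t_2(k))$. He also proved that it is strictly above $1/(2k(k-1))$ when $k$ is large, by a relative amount of order $1/\log^4k$. Refinements of his upper bounds are reported by Lum \cite{Lum}; we know that work only from its abstract and have not compared its constants with ours. For large $k$, the next theorem improves both of Yuster's bounds by constant factors.

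\begin{theorem}\label{t:k}
For every $k\ge4$ there is $\eps_k>0$ such that
$$\frac{0.996}{4t_{44}(k)}-o(1)\ \le\ \frac{\inv_k(n)}{n^2}\ \le\ \frac1{4t_3(k)}-\eps_k+o(1).$$
The constant on the left exceeds $0.509/k^2$ for all $k$, and exceeds $1/(2k(k-1))$ for all $k\ge49$.
\end{theorem}

Yuster asked for the least $k$ at which random tournaments cease to be asymptotically extremal. Our results place it between $4$ and $49$. We do not determine it, nor the asymptotic value of $\inv_k(n)$ for any $k\ge4$. The first open case is the following.

\begin{problem}
Is $\inv_4(n)=(1+o(1))n^2/24$?
\end{problem}

As in \cite{Yus}, we order the vertices and pack triangles into the graph of backward edges. The order used there is random, whereas ours minimizes the number of backward edges. The fact that no rearrangement improves it yields inequalities, and we apply these to level sets of an optimal solution of the dual packing program. No computer calculation is needed.

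Section \ref{s:prelim} contains the notation, the quoted tools, and the reduction to triangle packing. Theorems \ref{t:main} and \ref{t:stab} are proved in Section \ref{s:tri}, and Theorem \ref{t:k} in Section \ref{s:k}.

\section{Preliminaries}\label{s:prelim}

We write $x_+=\max(x,0)$, and $x=y\pm z$ means $|x-y|\le z$.

\subsection{Packings and hypergraph matchings}

An {\em $H$-packing} of a graph $G$ is a family of edge-disjoint copies of $H$ in $G$. Let $\nu_H(G)$ be the largest size of one, and let $\nu_H^*(G)$ be the value of the fractional relaxation. When $H=K_3$ we omit the subscript. By duality, $\nu^*_H(G)$ is the least total weight of a function $E(G)\to[0,1]$ that gives every copy of $H$ weight at least $1$.

\begin{lemma}[Haxell and R\"odl \cite{HR}]\label{l:hr}
For every fixed $H$, all $n$-vertex graphs $G$ satisfy $\nu_H^*(G)-\nu_H(G)=o(n^2)$. \qed
\end{lemma}

The next lemma is the case $r=3$, $\delta=1/2$ of \cite[Theorem 1.2]{EGJ}.

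\begin{lemma}[Ehard, Glock and Joos \cite{EGJ}]\label{l:egj}
Let $\eps=1/900$ and let $\Delta$ be sufficiently large. Let $\mathcal H$ be a $3$-uniform hypergraph with degrees at most $\Delta$, co-degrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\eps^2})$ edges. Given at most $\exp(\Delta^{\eps^2})$ sets $\mathcal E\subseteq E(\mathcal H)$, each of size at least $\Delta^{3/2}$, there is a matching that contains $(1\pm\Delta^{-\eps})|\mathcal E|/\Delta$ members of each $\mathcal E$. \qed
\end{lemma}

\subsection{Orders and backward graphs}

Let $T$ be a tournament on an $n$-set $V$, and let $\mu$ be the uniform probability measure on $V$. All integrals over vertices are with respect to $\mu$. For a linear order $\pi$ of $V$, the {\em backward graph} $G=G_\pi$ consists of the pairs whose edge points from the later vertex to the earlier one. Reversing exactly these edges makes $T$ transitive. Let $N(u)$ be the neighborhood of $u$ in $G$, and let $d(u)=\mu(N(u))$.

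Put $A(u,v)=-1$ if $uv\in E(G)$ and $A(u,v)=1$ otherwise, including when $u=v$. Define
$$A(X,Y)=\int_{X\times Y}A,\qquad \partial(X)=A(X,X^c),\qquad a(u)=\int A(u,v)\,dv=1-2d(u).$$
The {\em value} of $\pi$ is $\val(\pi)=A(V,V)=1-4e(G)/n^2$. Its maximum over all orders is $\gamma=\gamma(T)$, and an order attaining it is {\em optimal}. For a partition of $V$ into $X_1,\dots,X_r$, the {\em block order} $(X_1,\dots,X_r)$ lists the parts one after another, each ordered by $\pi$.

\begin{lemma}\label{l:reorder}
Let $\pi$ be optimal.\\
(i) For every partition $V=P\cup Z\cup O$, with empty parts allowed, $A(Z,V)+A(P,O)\ge0$. In particular, $\partial(P)\ge0$ for all $P$ and $a(u)\ge0$ for all $u$.\\
(ii) $|A(X,X)|\le\gamma$ for every $X\subseteq V$.\\
(iii) If $\partial(P)=0$, then both block orders $(P,P^c)$ and $(P^c,P)$ are optimal.
\end{lemma}
\begin{proof}
Order each part $X_i$ of a partition either by $\pi$ or by its reverse. Average the values of the two orders that list the parts as $X_1,\dots,X_r$ and as $X_r,\dots,X_1$. Pairs from distinct parts cancel. A part $X_i$ contributes $A(X_i,X_i)$ if it is ordered by $\pi$, and at least $-A(X_i,X_i)$ if it is reversed. Hence $\sum_i\pm A(X_i,X_i)\le\gamma$ for every choice of signs. This gives (ii). It also gives (i), because
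$$\gamma-A(P,P)-A(O,O)+A(Z,Z)=2\big(A(Z,V)+A(P,O)\big).$$
Finally, the two orders in (iii) have average value $\gamma-2\partial(P)$.
\end{proof}

\subsection{From triangle packings to inversions}

Define
$$\rho(T)=\min_\pi\big(e(G_\pi)-\nu^*(G_\pi)\big).$$
The case $k=3$ of the next lemma, and the treatment of bipartite graphs in its proof, are from \cite{Yus}.

\begin{lemma}\label{l:reduce}
For every fixed $k\ge3$, $\ \inv_k(T)\le \dfrac{3\rho(T)}{2t_3(k)}+o(n^2)$.
\end{lemma}
\begin{proof}
Let $G$ be a backward graph attaining $\rho(T)$, and put $\nu=\nu(G)$. Let $H$ be obtained from the $3$-partite Tur\'an graph on $k$ vertices by doubling each class, so $e(H)=4t_3(k)$. Split its classes into halves $X_0,X_1$; $Y_0,Y_1$; $Z_0,Z_1$. Inverting the four $k$-sets $X_i\cup Y_j\cup Z_{i+j}$, with indices modulo $2$, reverses exactly the edges of $H$. Likewise, four inversions reverse exactly the edges of the doubled bipartite Tur\'an graph $H'$, which has $4t_2(k)$ edges.

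We claim that $\nu^*_H(G)\ge3\nu/e(H)-o(n^2)$. Fix $\eps>0$. Take an optimal dual weighting for $\nu_H^*(G)$ and round its values up to multiples of $\eps$. In a fixed maximum triangle packing, call a triangle {\em light} if its weight is less than $3/e(H)$.

Suppose that $\eps n^2$ triangles are light. By a random tripartition and the pigeonhole principle, $\Omega_\eps(n^2)$ of them form a tripartite graph in which the weight of an edge depends only on the two parts it joins. For large $n$ this graph has $\Omega_\eps(n^3)$ triangles by the removal lemma \cite{RS}, so it contains $K_{2k,2k,2k}$ by Erd\H{o}s's theorem \cite{Erd}. The three cyclic ways of placing $H$ in this subgraph have average weight less than $1$, a contradiction. Therefore $\nu_H^*(G)+\eps n^2\ge3(\nu-\eps n^2)/e(H)$, which proves the claim.

By Lemma \ref{l:hr}, we can reverse $3\nu-o(n^2)$ edges of $G$ using edge-disjoint copies of $H$. We then reverse copies of $H'$ among the remaining edges for as long as possible. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} this leaves $o(n^2)$ edges, which we reverse one by one. Since $t_2(k)\ge\frac23t_3(k)$, the number of inversions is at most
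$$\frac{3\nu}{t_3(k)}+\frac{e(G)-3\nu}{t_2(k)}+o(n^2)\le\frac{3(e(G)-\nu)}{2t_3(k)}+o(n^2).$$
By Lemma \ref{l:hr} we may replace $\nu$ with $\nu^*(G)$.
\end{proof}

\section{Triangle inversions}\label{s:tri}

The proof has three parts. We first show that $\rho(T)\le n^2/6$, which already gives $\inv_3(n)=(1+o(1))n^2/12$. We then show that near-equality forces $\gamma(T)$ to be small. Finally, we estimate $\inv_3(T)$ accurately when $\gamma(T)$ is small.

\subsection{An inequality for optimal orders}

Fix an order $\pi$ with backward graph $G$. A symmetric function $\xi:V^2\to[-2,1]$ is {\em admissible} if it vanishes on non-edges of $G$ and its sum over the edges of each triangle of $G$ is at most $0$. We call $\xi(u,v)$ the {\em weight} of $uv$. Let $y$ be an optimal dual weighting for $\nu^*(G)$, and set $\xi=1-3y$ on the edges. This function is admissible, and $\int\xi=2(e(G)-3\nu^*(G))/n^2$. Thus
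\begin{equation}\label{e:dual}
\int\xi-\val(\pi)=\frac{6(e(G)-\nu^*(G))}{n^2}-1 .
\end{equation}

We shall write $\val(\pi)-\int\xi$ as a sum of terms that are nonnegative when $\pi$ is optimal. The calculation is in the spirit of flag algebras \cite{Raz}, and it extends the use of neighborhoods as cuts that is familiar for triangle-free graphs \cite{EFPS}.

Define symmetric functions $D$ and $R$ of two real variables by
$$D(s,t)=(s+2t)_+,\qquad R(s,t)=\max(t,-2s)\qquad\text{for }s\ge t.$$

\begin{lemma}\label{l:numbers}
(i) If $s\ge t$, then $D(s,t)-R(s,t)-s-t\ge0$, with equality only if $s+2t\ge0$ or $s=t$.\\
(ii) If $s\ge t\ge w$ and $\sigma=s+t+w\le0$, then $2\sigma+\sum(D+R)\le0$, where the sum is over the three pairs from $s,t,w$. Equality holds only if $\sigma=0$ or $s=t=w$.
\end{lemma}
\begin{proof}
The expression in (i) equals $\max(s+2t,0)-\max(s+2t,t-s)$, and (i) follows.

In (ii), each of $s+2w$, $t+2w$ and $2t+w$ is at most $\sigma\le0$. Hence $D(s,w)=D(t,w)=0$ and $R(t,w)=-2t$, and the expression equals
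$$(s+2t)_++(2s+t)_++(2s+w)_++2w-2s .$$
If $s+2t\ge0$, then $2s+t\ge0$, and this equals $\max(2\sigma+t-s,\,3\sigma)\le2\sigma$. If $s+2t<0$, then $t<0$, and the expression equals one of
$$2s+t+3w\le2\sigma,\qquad t+2w<0,\qquad 2(w-s)\le0,$$
according as both, only the first, or neither of $2s+t$ and $2s+w$ is positive.
\end{proof}

Let $\xi$ be admissible. For $z\in V$ and $\theta\in(0,1)$, define
\begin{align*}
P_\theta(z)&=\{u\in N(z):\xi(z,u)>\theta\},& Z_\theta(z)&=\{u\in N(z):-\theta/2<\xi(z,u)\le\theta\},\\
M_\theta(z)&=\{u\in N(z):\xi(z,u)<-2\theta\},& O_\theta(z)&=V\setminus(P_\theta(z)\cup Z_\theta(z)).
\end{align*}
Let $\eta(t)=1+t/2-(1+2t)_+$ for $-2\le t<0$, and $\eta(t)=0$ for $t\ge0$. Note that $\eta\ge0$, and that $\eta>0$ on $(-2,0)$. Suppressing the argument $z$ of the sets, put
\begin{align*}
I_1&=\int\!\!\int_0^1\Big(2\big(A(Z_\theta,V)+A(P_\theta,O_\theta)\big)+\partial(P_\theta)\Big)\,d\theta\,dz,\\
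I_2&=2\iint\eta(\xi(z,u))\,a(u)\,du\,dz,\\
I_3&=\int\!\!\int_0^1\big(\mu(P_\theta)-2\mu(M_\theta)-a(z)\big)^2\,d\theta\,dz .
\end{align*}

Define $\Phi:V^3\to\mathbb R$ as follows, regarding a pair $uu$ as a non-edge. If at most one of the three pairs in a triple is an edge, then $\Phi=0$. If exactly two are edges, with weights $s,t$, then $\Phi=D(s,t)-R(s,t)-s-t$. If all three are edges and their weights have sum $\sigma$, then $\Phi=-2\sigma-\sum(D+R)$. By Lemma \ref{l:numbers}, $\Phi\ge0$.

\begin{lemma}\label{l:identity}
For every order $\pi$ and every admissible $\xi$,
$$\val(\pi)-\int\xi=I_1+I_2+I_3+\frac13\int_{V^3}\Phi .$$
\end{lemma}
\begin{proof}
Write $A_e$ and $\xi_e$ for the values of $A$ and $\xi$ on a pair $e$. Fix $z,\theta$, abbreviate $P=P_\theta(z)$ and $Z=Z_\theta(z)$, and let $h=\one_Z+\frac32\one_P$. The integrand of $I_1$ equals
$$\iint A(u,v)\Big(h(u)+h(v)-3\,\one_P(u)\one_P(v)-\one_P(u)\one_Z(v)-\one_Z(u)\one_P(v)\Big)\,du\,dv.$$
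If $zu$ is an edge of weight $s$, then $\int_0^1h(u)\,d\theta+\eta(s)=1+s/2$. If $zu$ and $zv$ are edges of weights $s\ge t$, then the $\theta$-integral of the three subtracted terms is $3t+(s-t)$ when $t\ge0$, is $(s+2t)_+$ when $s\ge0>t$, and is $0$ when $s<0$. In each case it is $D(s,t)$. Consequently,
$$I_1+I_2=\int_{V^3}A(u,v)K(zu,zv),\qquad K(e,f)=\psi_e+\psi_f-D_{ef}.$$
Here $\psi_e=1+\xi_e/2$ for an edge and $\psi_e=0$ for a non-edge, while $D_{ef}=D(\xi_e,\xi_f)$ if $e$ and $f$ are both edges and $D_{ef}=0$ otherwise.

Next let $r_\theta(t)=\one_{t>\theta}-2\cdot\one_{t<-2\theta}$. For $s,t\in[-2,1]$ we have $\int_0^1r_\theta(t)\,d\theta=t$ and $\int_0^1r_\theta(s)r_\theta(t)\,d\theta=R(s,t)$. The quantity squared in $I_3$ is $\int(r_\theta(\xi(z,u))-A(z,u))\,du$. Hence
$$I_3=\int_{V^3}Q(zu,zv),\qquad Q(e,f)=R(\xi_e,\xi_f)-A_e\xi_f-A_f\xi_e+A_eA_f .$$

Now consider a triple of vertices with pairs $e,f,g$. Taking cyclic sums, and using $R(s,0)=0$, we obtain the following values.
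$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{edges in the triple}&\sum(A_e-\xi_e)&\sum Q(e,f)&\sum A_gK(e,f)\\ \hline
\text{none}&3&3&0\\
\text{one, of weight }s&1-s&-1-2s&2+s\\
\text{two, of weights }s,t&-1-s-t&R(s,t)-1&-D(s,t)\\
\text{three, of total weight }\sigma&-3-\sigma&\sum R+2\sigma+3&\sum D-\sigma-6
\end{array}
$$
In every row, the first value minus the other two equals $\Phi$. Integrating over $V^3$ and dividing by $3$ proves the lemma.
\end{proof}

When $\pi$ is optimal, Lemma \ref{l:reorder}(i) shows that $I_1,I_2\ge0$. Thus $\int\xi\le\val(\pi)$, and \eqref{e:dual} gives the following.

\begin{corollary}\label{c:rho}
If $\pi$ is optimal, then $e(G_\pi)-\nu^*(G_\pi)\le n^2/6$. In particular, $\rho(T)\le n^2/6$. \qed
\end{corollary}

\subsection{The case of equality}

If $\rho(T)$ is close to $n^2/6$, then the identity is nearly tight for {\em every} optimal order. We exploit this by moving from one optimal order to another.

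\begin{lemma}\label{l:equality}
For every $\gamma_0>0$ there is $\beta>0$ such that for all large $n$, every $n$-vertex tournament with $\gamma(T)\ge\gamma_0$ has $\rho(T)\le(\frac16-\beta)n^2$.
\end{lemma}
\begin{proof}
Otherwise there are tournaments $T_i$ on $n_i\to\infty$ vertices with $\gamma(T_i)\to\gamma>0$ and $\rho(T_i)/n_i^2\to1/6$. Let $V$ be the ultraproduct of their vertex sets along a nonprincipal ultrafilter. Equip $V,V^2,V^3$ with their Loeb measures, and write $\mu$ for the measure on $V$. We use the following standard facts (see \cite{ES}). The measure $\mu$ is atomless; every measurable set differs by a null set from an ultraproduct of sets; the integral of a bounded ultralimit of functions is the ultralimit of their averages; and Fubini's theorem holds.

An {\em order} now means an ultraproduct of orders. Every order has value at most $\gamma$, and we call it {\em optimal} if its value is $\gamma$. The proofs of Lemmas \ref{l:reorder} and \ref{l:identity} apply unchanged, for measurable sets, with $a\ge0$ almost everywhere. {\em For the rest of this proof we ignore null sets of vertices, pairs, triples and values of $\theta$.}

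Let $\pi$ be any optimal order, and let $\xi$ be the ultralimit of the functions in \eqref{e:dual}. The assumption on $\rho(T_i)$ gives $\int\xi\ge\gamma$. So all the terms on the right of Lemma \ref{l:identity} vanish, which means the following.
\begin{itemize}
\item[(a)] $\mu(P_\theta(z))-2\mu(M_\theta(z))=a(z)$.
\item[(b)] $\partial(P_\theta(z))=0$ and $A(Z_\theta(z),V)+A(P_\theta(z),O_\theta(z))=0$.
\item[(c)] A vertex with $a(z)>0$ has no edges of weight in $(-2,0)$.
\item[(d)] The weights of a triangle have sum $0$ or are all equal. If $zu,zv$ are edges of weights $s\ge t$ and $uv$ is a non-edge, then $s+2t\ge0$ or $s=t$.
\end{itemize}
Integrating (a) over $\theta$ gives $\int\xi(z,u)\,du=1-2d(z)$. As $\xi\le1$, we also have:
\begin{itemize}
\item[(e)] $d(z)\ge1/3$, and if equality holds then all edges at $z$ have weight $1$.
\end{itemize}

Let $P(z)$, $Z(z)$ and $M(z)$ be the sets of neighbors joined to $z$ with weight $1$, $0$ and $-2$, respectively. Letting $\theta\to1$ in (a) gives
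\begin{equation}\label{e:pm}
\mu(P(z))-2\mu(M(z))=a(z).
\end{equation}
Let $S=\{z:\mu(P(z))>0\}$. It contains all vertices with $a(z)>0$, and so has positive measure. By symmetry and Fubini's theorem, $P(z)\subseteq S$. By admissibility, every edge inside $P(z)$ has weight $-2$.

\medskip\noindent
{\em Step 1. If $z\in S$, then $N(z)=P(z)\cup Z(z)\cup M(z)$. If also $\mu(M(z))>0$, then all pairs in $M(z)\times P(z)$ are edges of weight $1$.}

Suppose that $\mu(M(z))>0$, and take $u\in M(z)$ and $v\in N(z)\setminus M(z)$. By (d), $uv$ is an edge and the triangle $zuv$ has total weight $0$. Hence $zv$ and $uv$ both have weight $1$, as required. If instead $\mu(M(z))=0$, then $a(z)>0$ by \eqref{e:pm}. By (c), $z$ has no edges of negative weight. Then (a) says that $\mu(P_\theta(z))$ does not depend on $\theta$, so $z$ has no edges of weight in $(0,1)$ either.

\medskip\noindent
{\em Step 2. If $z\in S$, then $N(z)=P(z)\cup M(z)$, $\mu(P(z))=1/3$, and $\partial(P(z))=0$.}

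Write $P=P(z)$ and $Z=Z(z)$. By Step 1, these are $P_\theta(z)$ and $Z_\theta(z)$ for all $\theta$. So (b) gives $\partial(P)=0$. Since $A(Z,V)+A(P,O)=A(Z,P^c)+\partial(P)$ for $O=V\setminus(P\cup Z)$, it also gives $A(Z,P^c)=0$.

By (d), an edge between $P$ and $Z$ would have weight $-1$. Step 1 excludes this, as $P\subseteq S$. Thus $A(Z,P)=\mu(Z)\mu(P)$. Split $Z$ into $m$ parts $Z_j$ of equal measure. Then
$$0\le\sum_j\partial(P\cup Z_j)=\sum_j\big(A(Z_j,P^c)-A(Z_j,P)-A(Z_j,Z_j)\big)\le-\mu(Z)\mu(P)+\frac1m .$$
Letting $m\to\infty$ shows that $Z$ is null. Now $a(z)=1-2\mu(P)-2\mu(M(z))$, and \eqref{e:pm} gives $\mu(P)=1/3$.

\medskip\noindent
{\em Step 3. If $z\in S$, then $M(z)$ is null.}

Suppose this fails on a set of positive measure, and fix a typical $z$ in that set. Put $P=P(z)$ and $C=\{u\in S:P(u)=P\}$. By Steps 1 and 2 we have $M(z)\subseteq C$, so $\mu(C)>0$. For the same reason, $M(u)\subseteq C$ for $u\in C$. The sets $C$ and $P$ are disjoint, because edges inside $P$ have weight $-2$.

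The block orders $\pi_1=(P,P^c)$ and $\pi_2=(P^c,P)$ are optimal by Lemma \ref{l:reorder}(iii). Let $d_1,d_2$ be their degree functions, and let $u\in C$. In both orders the neighbors of $u$ outside $P$ are exactly $M(u)$, and each vertex of $P$ is a neighbor of $u$ in exactly one of the two. By \eqref{e:pm} we have $\mu(M(u))\le1/6$, so
$$d_1(u)+d_2(u)=\tfrac13+2\mu(M(u))\le\tfrac23 .$$
Applying (e) to $\pi_1$ and $\pi_2$, we find that $\mu(M(u))=1/6$ and $d_1(u)=1/3$, and that all edges at $u$ have weight $1$ in the weighting belonging to $\pi_1$.

All pairs in $C\times P$ are backward in $\pi$. Hence the $\pi_1$-neighbors of $u$ in $P$ are the vertices of $P$ that precede $u$ in $\pi$. As $u$ ranges over $C$, these sets are nested and have measure $1/6$, so they all equal one set $P'$. The triples $(u,u',w)$ with $u\in C$, $u'\in M(u)$ and $w\in P'$ have positive measure, and they are triangles of $G_{\pi_1}$ of total weight $3$. This contradicts admissibility.

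\medskip
Steps 2 and 3 show that $N(z)=P(z)$ for $z\in S$. This set spans no edges, since it lies in $S$ and its edges would have weight $-2$. As $\pi$ was arbitrary, we have proved:
\begin{itemize}
\item[(f)] In every optimal order, if $d(z)<1/2$, then $N(z)$ is an independent set of measure $1/3$ with $\partial(N(z))=0$.
\end{itemize}

\noindent
{\em Step 4. The contradiction.}

Fix such a neighborhood $X$ for $\pi$, and consider the optimal orders $(X,X^c)$ and $(X^c,X)$. The neighborhoods $Y_1,Y_2$ of a typical $u\in X$ in these two orders partition $X^c$. By (e) both have measure $1/3$, and so by (f) both are independent. The two orders agree with $\pi$ on $X^c$. Hence $X,Y_1,Y_2$ partition $V$ into independent sets of $G_\pi$ of measure $1/3$.

The six block orders formed from these sets have average value $1/3$, whereas $\gamma=\int(1-2d)\le1/3$ by (e). So $\gamma=1/3$ and all six are optimal. In each of them all degrees equal $1/3$ by (e), and so there are no triangles by (f).

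A transitive triple in $X\times Y_1\times Y_2$ would be a backward triangle in one of the six orders. Therefore all such triples are cyclic. Fix a typical vertex of $Y_2$. The direction of an edge between $X$ and $Y_1$ is then determined by its end in $X$, and also by its end in $Y_1$, so it is constant. But then $(X,Y_1,Y_2)$ and $(Y_1,X,Y_2)$ have different values, a contradiction.
\end{proof}

\subsection{Almost quasi-random tournaments}

When $\gamma(T)$ is small we need a triangle packing that misses $o(n^{3/2})$ edges. The backward graph may contain pairs of vertices with no common neighbor, so the decomposition theorems for typical graphs do not apply directly. We use a weaker condition.

\begin{definition}
An $n$-vertex graph $H$ is {\em $\delta$-good} if all its degrees are $(\frac12\pm\delta)n$ and there is a graph $B$ on $V(H)$ with the following properties: it has maximum degree at most $\delta n$, it shares no edge with $H$, and any two distinct vertices that are non-adjacent in $B$ have $(\frac14\pm\delta)n$ common neighbors in $H$.
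\end{definition}

In the $\pm1$ adjacency matrix of a $\delta$-good graph, two rows that are distinct and non-adjacent in $B$ have inner product at most $8\delta n$ in absolute value. By the Cauchy--Schwarz inequality it follows that for fixed $\delta>0$, large $n$ and all vertex sets $X,Y$,
\begin{equation}\label{e:disc}
e_H(X,Y)=\tfrac12|X||Y|\pm2\sqrt\delta\,n^2,
\end{equation}
where ordered pairs are counted. The proof of the next lemma adapts the regularity boost and the cover-down step of Barber et al.\ \cite{BGKLMO}.

\begin{lemma}\label{l:cover}
Let $c=10^{-4}$, let $\delta>0$ be sufficiently small, and let $n$ be large in terms of $\delta$. Every $\delta$-good graph $H$ on $n$ vertices has a set $U$ of $(1+o(1))n^{1-c}$ vertices and a triangle packing such that at most $n$ edges outside $H[U]$ are uncovered, and the uncovered edges of $H[U]$ form a $2\delta$-good graph on $U$.
\end{lemma}
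\begin{proof}
Put $p=n^{-c}$, $q=n^{-2c}$, $m=pn$ and $s=qm$. Choose $U$ by taking each vertex with probability $p$. For each vertex $x$, independently choose $S_x\subseteq U$ by taking each element with probability $q$. By Chernoff's inequality we can fix these sets so that the following hold. Whenever $Y$ is one of the sets $V(H)$, $N_H(u)$, $N_B(u)$, $N_H(u)\cap N_H(v)$, and $x\ne y$,
$$|Y\cap U|=p|Y|+o(m),\quad|Y\cap S_x|=pq|Y|+o(s),\quad|Y\cap S_x\cap S_y|=pq^2|Y|+o(qs).$$
Also, each vertex lies in at most $2qn$ of the sets $S_x$, and each pair in at most $2q^2n$ of them.

Let $H_0$ consist of the edges $xu$ of $H$ with $x\notin U$ and $u\in S_x$. Let $H_1$ be obtained from $H$ by deleting the edges of $H_0$ and $H[U]$. Each vertex loses $o(n)$ edges, so $H_1$ is $2\delta$-good.

\medskip\noindent
{\em Covering most of $H_1$.} Let $t(e)$ and $\kappa(e)$ be the numbers of triangles and of copies of $K_5$ in $H_1$ that contain the edge $e$. Then $t(e)=(\frac14\pm2\delta)n$. Counting triangles in the common neighborhood of the ends of $e$ by means of \eqref{e:disc} gives $\kappa(e)\ge10^{-4}n^3$.

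For a copy $J$ of $K_5$ and an edge $e$ of $J$, let $g_{J,e}$ assign $-1/6$ to the triangles of $J$ that contain exactly one end of $e$, assign $1/3$ to the other triangles of $J$, and vanish elsewhere. Its sum over the triangles through an edge $f$ is $1$ if $f=e$ and $0$ otherwise. Therefore the function
$$\phi=\frac12+\sum_e\sum_{J\supseteq e}\frac{n/8-t(e)/2}{\kappa(e)}\,g_{J,e}$$
on the triangles of $H_1$ has sum $n/8$ at every edge. A triangle is involved in at most $5n^2$ terms, so $|\phi-\frac12|\le10^5\delta<\frac12$.

Select each triangle independently with probability $\phi$. With positive probability, every edge lies in $n/8\pm n^{2/3}$ selected triangles. These triangles form a $3$-uniform hypergraph on $E(H_1)$ with co-degrees at most $1$. Apply Lemma \ref{l:egj} with $\Delta=n/8+n^{2/3}$ and, for each vertex $v$, the set of selected triangles containing $v$. We obtain a triangle packing of $H_1$ whose uncovered edges form a graph $L$ of maximum degree $O(n^{1-1/900})$. In particular this degree is at most $n^{1-10c}$.

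\medskip\noindent
{\em Covering the edges that avoid $U$.} Consider in turn the edges $xy$ of $L$ with $x,y\notin U$. The ends have at least $qs/5=n^{1-5c}/5$ common neighbors in $H_0$. At most $2n^{1-10c}$ of these are excluded by edges used earlier, so we can cover $xy$ by a triangle with two unused edges of $H_0$.

\medskip\noindent
{\em Covering the edges that leave $U$.} For $x\notin U$, let $U_x$ be the set of $u\in U$ for which $xu$ is a still uncovered edge of $H$. This set lies in $S_x\cup N_L(x)$, and it differs from $N_H(x)\cap S_x$ in $o(s)$ vertices. For $u\in U_x$, the pair $xu$ is not in $B$, so $u$ has at least $(\frac14-2\delta)s$ neighbors in $H[U_x]$. The graph $H[S_x]$ is $2\delta$-good. Hence by \eqref{e:disc}, any two disjoint subsets of $U_x$ of size $\lceil s/20\rceil$ are joined by at least $s^2/1000$ edges.

It follows that after deleting any subgraph of maximum degree at most $cs$, the graph $H[U_x]$ still has a matching that misses at most one vertex. Indeed, suppose a maximum matching misses $u$ and $v$. All neighbors of $u$ and $v$ are matched. So there are two disjoint families of $\lceil s/20\rceil$ matching edges, each edge of the first having an end adjacent to $u$ and each edge of the second having an end adjacent to $v$. An undeleted edge joins the two sets of opposite ends, and it completes an augmenting path.

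Put $\ell=\lfloor cs/2\rfloor$ and process the vertices $x\notin U$ in turn. If the matchings chosen so far induce maximum degree more than $cs/2$ on $U_x$, abort. Otherwise $H[U_x]$ has $\ell$ edge-disjoint matchings that avoid the earlier ones, each missing at most one vertex. Choose one of them uniformly at random.

Fix $x$ and $u\in U_x$. Given the past, the probability that the matching chosen for $y$ joins $u$ to a vertex of $U_x$ is at most $\one_{U_y}(u)\,|(U_x\cap U_y)\setminus\{u\}|/\ell$. Any pair lies in at most $2q^2n+2n^{1-10c}$ of the sets $U_y$. So these bounds have sum $O(q^2n)=o(s)$ over $y$. By domination by independent indicators and Chernoff's inequality, the process aborts with probability at most $n^2e^{-\Omega(s)}<1$.

Fix a successful outcome. Joining each $x$ to its matching gives edge-disjoint triangles that cover all but at most one of the remaining edges at $x$. Each $u\in U$ lies in at most $2qn+n^{1-10c}=o(m)$ sets $U_x$, and so loses $o(m)$ edges inside $U$. What remains of $H[U]$ is therefore $2\delta$-good.
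\end{proof}

A bounded number of applications of Lemma \ref{l:cover} reduces the number of vertices below $n^{7/10}$. This gives the following.

\begin{corollary}\label{c:good}
There is $\delta>0$ such that every $\delta$-good graph on $n$ vertices has a triangle packing that misses $O(n^{7/5})$ edges. \qed
\end{corollary}

\begin{lemma}\label{l:local}
There is an absolute constant $C_0$ such that every $n$-vertex tournament satisfies
$$\inv_3(T)\le\tfrac13\inv_2(T)+C_0\,\gamma(T)^{6/5}n^2 .$$
\end{lemma}
\begin{proof}
Let $\delta$ be as in Corollary \ref{c:good}. By taking $C_0$ large, we may assume that $\gamma=\gamma(T)$ is small in terms of $\delta$. By \eqref{e:spencer} we have $\gamma=\Omega(n^{-1/2})$, so $n$ is large and $n^{7/5}=O(\gamma^{6/5}n^2)$. Let $G$ be the backward graph of an optimal order. It suffices to find a triangle packing of $G$ that misses $O(\gamma^{6/5}n^2)$ edges, since the missed edges can be reversed one by one.

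Writing $A[X]=A(X,X)$, we have
$$2A(X,Y)=A[X\cup Y]+A[X\cap Y]-A[X\setminus Y]-A[Y\setminus X].$$
So $|A(X,Y)|\le2\gamma$ by Lemma \ref{l:reorder}(ii), and $|\iint A(u,v)f(u)g(v)|\le8\gamma$ for all $\pm1$-valued $f,g$. Grothendieck's inequality (see \cite{AN}) says that replacing $f(u)g(v)$ by inner products of unit vectors increases such a bound by a factor of at most $2$. Put
$$\Gamma(u,w)=\int A(u,v)A(v,w)\,dv,\qquad b(u)=\|\Gamma(u,\cdot)\|_{L^2(\mu)}.$$
Using the unit vectors $\Gamma(u,\cdot)/b(u)$ and $A(v,\cdot)$, we obtain $\int b\le16\gamma$. Recall also that $a\ge0$ and $\int a=\gamma$.

Let $\lambda=\gamma^{1/5}$ and $X=\{u:a(u)>\lambda\text{ or }b(u)>\lambda\}$. Then $|X|\le17\gamma^{4/5}n$. For each $x\in X$ in turn, take a maximal matching of unused edges in $G[N(x)\setminus X]$ and join it to $x$. The unmatched set $Y$ spans only edges used earlier, of which there are at most $|X|n/2$. Since $|Y|^2-4e(G[Y])=n^2A(Y,Y)\le\gamma n^2$, we get $|Y|=O(\gamma^{2/5}n)$. Thus the resulting triangles cover all but $O(\gamma^{6/5}n^2)$ of the edges that meet $X$.

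Let $B$ be the graph on $V\setminus X$ formed by the pairs with $|\Gamma(u,w)|>\delta$. The degree of $u$ in $B$ is at most $b(u)^2n/\delta^2\le\lambda b(u)n/\delta^2$. Hence $B$ has maximum degree at most $\lambda^2n/\delta^2$, and it has $O(\gamma^{6/5}n^2)$ edges.

Let $H$ be the graph on $V\setminus X$ formed by the unused edges of $G$ that are not in $B$. In $G$, the degree of $u$ is $(1-a(u))n/2$, and the number of common neighbors of $u$ and $w$ is $(1-a(u)-a(w)+\Gamma(u,w))n/4$. In passing to $H$, each vertex loses at most $2|X|+\lambda^2n/\delta^2$ edges. As $\gamma$ is small, $H$ is $\delta$-good, and Corollary \ref{c:good} completes the packing.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:stab}]
The bound $\inv_3(T)\ge\inv_2(T)/3$ gives the lower bound in Theorem \ref{t:main} and the right-hand inequality in Theorem \ref{t:stab}.

Let $F(x)=(1-x)/12+C_0x^{6/5}$, and choose $\gamma_0>0$ so that $F'\le-1/24$ on $[0,\gamma_0]$. If $\gamma(T)\le\gamma_0$, then Lemma \ref{l:local} gives
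$$\inv_3(T)/n^2\le F(\gamma(T))\le\tfrac1{12}-\tfrac1{24}\gamma(T).$$
If $\gamma(T)>\gamma_0$ and $n$ is large, then Lemmas \ref{l:reduce} and \ref{l:equality} give $\inv_3(T)/n^2\le\frac1{12}-\frac\beta3$. Since $\gamma(T)\le1$, this proves Theorem \ref{t:stab}.

Let $\gamma_n=1-4\,\inv_2(n)/n^2$ be the least value of $\gamma(T)$. It is $\Theta(n^{-1/2})$ by \eqref{e:spencer}. For large $n$, both cases above give $\inv_3(T)\le F(\gamma_n)n^2=\frac13\inv_2(n)+O(n^{7/5})$. This proves Theorem \ref{t:main}.
\end{proof}

\section{Larger $k$}\label{s:k}

For the lower bound we blow up a random tournament, as in \cite{Yus}. The difference is that our base tournament has a size independent of $k$, and we analyze it by Tur\'an's theorem.

\begin{lemma}\label{l:base}
There is a tournament $Q$ on $q=2^{22}$ vertices that has no transitive subtournament on $45$ vertices and satisfies $\inv_2(Q)\ge0.996\,q^2/4$.
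\end{lemma}
\begin{proof}
Choose $Q$ at random. Since $q^{45}=2^{\binom{45}2}$, the expected number of transitive $45$-sets is
$$q(q-1)\cdots(q-44)\,2^{-\binom{45}{2}}<1-1/q.$$
By Hoeffding's inequality, a fixed order has fewer than $\frac12\binom q2-\frac12q^{3/2}\sqrt{\ln q}$ backward edges with probability at most $q^{-q}$. The probability that some order does is at most $q!\,q^{-q}\le1/q$. Hence some $Q$ has no transitive $45$-set and has
$$\inv_2(Q)\ge\frac{q^2}4\left(1-\frac1q-2\sqrt{\frac{\ln q}q}\right)\ge0.996\,\frac{q^2}4 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k}, lower bound]
As $\inv_k(n)$ is non-decreasing in $n$, we may assume that $q$ divides $n$. Form $T$ by replacing each vertex of $Q$ with a class of $n/q$ vertices. Edges between classes are oriented as in $Q$, and edges inside classes arbitrarily.

Suppose that inverting some sets of size at most $k$ makes $T$ transitive, and let $G'$ be the graph of the edges between distinct classes that end up reversed. Every transversal of the classes induces a copy of $Q$, and so contains at least $\inv_2(Q)$ edges of $G'$. By averaging, $e(G')\ge0.996\,n^2/4$.

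A clique of $G'$ has its vertices in distinct classes and is transitive in $T$. So $G'$ is $K_{45}$-free, and by Tur\'an's theorem each inverted set contains at most $t_{44}(k)$ of its edges. Every edge of $G'$ lies in an inverted set, which proves the bound.

We have $t_{44}(k)\le43k^2/88$ and $0.996\cdot22/43>0.509$. Finally, $t_{44}(k)/\binom k2$ is non-increasing in $k$, and at $k=49$ it equals $1171/1176<0.996$. This proves the last sentence of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k}, upper bound]
Lemma \ref{l:reduce} and Corollary \ref{c:rho} give $\inv_k(n)\le n^2/(4t_3(k))+o(n^2)$. Suppose that a sequence of tournaments attains this bound asymptotically. Then $\rho(T)/n^2\to1/6$ by Lemma \ref{l:reduce}, so $\gamma(T)\to0$ by Lemma \ref{l:equality}.

By Lemma \ref{l:reorder}(ii), the backward graphs of optimal orders are then quasi-random with density $1/2$. In such graphs all but $o(n^2)$ edges lie in asymptotically the same number $\Theta(n^{k-2})$ of copies of $K_k$. Giving equal weights to the copies that avoid the exceptional edges yields a fractional $K_k$-packing that misses $o(n^2)$ of the total edge capacity. By Lemma \ref{l:hr}, $\inv_k(T)\le n^2/\big(4\binom k2\big)+o(n^2)$. This is a contradiction, as $\binom k2>t_3(k)$ for $k\ge4$. Hence a suitable $\eps_k>0$ exists.
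\end{proof}

\end{document}
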